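\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand\R{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A nonlocal epidemic model with free boundaries]{A nonlocal epidemic model with free boundaries: a short proof of the spreading-vanishing dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Wang and Du on an epidemic model with nonlocal diffusion, nonlocal reaction and free boundaries: global well-posedness, the spreading-vanishing dichotomy, and the sharp criteria for it. The hypotheses are unchanged and all critical cases are included. The proof uses no eigenvalue problem, steady state problem or compactness argument. Instead, one weighted integral inequality controls the solution behind a bounded front, and the critical length is obtained by rescaling a vanishing solution.
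\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give an elementary proof of the results of Wang and Du \cite{WD} on the long-time dynamics of a nonlocal epidemic model with free boundaries. The model has its origin in the system
\begin{equation}\label{ode}
u'=-a_{11}u+a_{12}v,\qquad v'=-a_{22}v+G(u),
\end{equation}
which Capasso and Paveri-Fontana \cite{CP} used to study cholera. Here $u$ and $v$ are the densities of the infectious agents and of the infective humans, the constants $a_{11},a_{12},a_{22}$ are positive, and the infection rate $G$ obeys
\begin{itemize}
\item[(G1)] $G\in C^1([0,\infty))$, $G(0)=0$, and $G'(z)>0$ for $z\ge0$;
\item[(G2)] $G(z)/z$ is strictly decreasing, and $\lim_{z\to\infty}G(z)/z<a_{11}a_{22}/a_{12}$.
\end{itemize}
When the basic reproduction number
\[
R_0:=\frac{a_{12}G'(0)}{a_{11}a_{22}}
\]
exceeds $1$, the system \eqref{ode} has exactly one positive equilibrium $(u^*,v^*)$, given by
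\[
\frac{G(u^*)}{u^*}=\frac{a_{11}a_{22}}{a_{12}},\qquad v^*=\frac{a_{11}}{a_{12}}u^*.
\]

Ahn, Baek and Lin \cite{ABL} added local diffusion and free boundaries to \eqref{ode}. Free boundary conditions suited to nonlocal diffusion were introduced, for scalar equations, by Cao, Du, Li and Li \cite{CDLL} and by Cort\'azar, Quir\'os and Wolanski \cite{CQW}. Nonlocal versions of \eqref{ode} with such conditions were then studied in \cite{ZZLD,ZLD,CD}. The version treated in \cite{WD} is, with $I(t):=(g(t),h(t))$,
\begin{equation}\label{P}
\begin{cases}
\displaystyle u_t=d_1\int_{I(t)}J_1(x-y)u(y,t)\,dy-(d_1+a_{11})u\\
\displaystyle\hspace{3cm}+a_{12}\int_{I(t)}K(x-y)v(y,t)\,dy,&t>0,\ x\in I(t),\\[3mm]
\displaystyle v_t=d_2\int_{I(t)}J_2(x-y)v(y,t)\,dy-(d_2+a_{22})v+G(u),&t>0,\ x\in I(t),\\[3mm]
\displaystyle g'(t)=-\mu\int_{I(t)}\int_{-\infty}^{g(t)}\big[J_1(x-y)u(x,t)+\rho J_2(x-y)v(x,t)\big]dy\,dx,&t>0,\\[3mm]
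\displaystyle h'(t)=\mu\int_{I(t)}\int_{h(t)}^{\infty}\big[J_1(x-y)u(x,t)+\rho J_2(x-y)v(x,t)\big]dy\,dx,&t>0,\\[3mm]
u=v=0,&t>0,\ x\in\partial I(t),\\
h(0)=-g(0)=h_0,\quad u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&|x|\le h_0.
\end{cases}
\end{equation}
The constants $d_1,d_2,\mu,h_0$ are positive and $\rho\ge0$. Each of the kernels $J=J_1,J_2,K$ satisfies
\begin{itemize}
\item[{\bf(J)}] $J\in C(\R)\cap L^\infty(\R)$ is even and nonnegative, $J(0)>0$, and $\int_\R J=1$,
\end{itemize}
and the initial functions satisfy
\begin{equation}\label{data}
u_0,v_0\in C([-h_0,h_0]),\qquad u_0,v_0>0\ \text{ in }(-h_0,h_0),\qquad u_0(\pm h_0)=v_0(\pm h_0)=0.
\end{equation}
These hypotheses, with (G1) and (G2), are in force throughout. Solutions are classical and, as in \cite{WD}, nonnegative. That is, $g<h$ are $C^1$, the functions $u,v\ge0$ are continuous for $t\ge0$, $x\in\overline{I(t)}$, and $u_t,v_t$ exist and are continuous for $t>0$, $x\in I(t)$. We extend $u,v,u_0,v_0$ by zero to all $x\in\R$.

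The following are Theorems 1.1--1.3 of \cite{WD}.

\begin{theorem}[Global existence and uniqueness]\label{T1}
Problem \eqref{P} has exactly one solution, and it exists for all $t>0$. The functions $u,v$ are bounded, they are positive for $x\in I(t)$, and $g'<0<h'$.
\end{theorem}

In particular, the limits $g_\infty\in[-\infty,-h_0)$ and $h_\infty\in(h_0,\infty]$ of $g(t)$ and $h(t)$ as $t\to\infty$ exist.

\begin{theorem}[Spreading-vanishing dichotomy]\label{T2}
Every solution of \eqref{P} has one of the following two behaviours.
\begin{itemize}
\item[(i)] {\bf Vanishing:} $h_\infty-g_\infty<\infty$, and $(u,v)\to(0,0)$ as $t\to\infty$, uniformly in $x$.
\item[(ii)] {\bf Spreading:} $R_0>1$, $h_\infty=-g_\infty=\infty$, and $(u,v)\to(u^*,v^*)$ as $t\to\infty$, locally uniformly in $x\in\R$.
\end{itemize}
\end{theorem}

\begin{theorem}[Spreading-vanishing criteria]\label{T3}\
\begin{itemize}
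\item[(i)] When $R_0\le1$, every solution vanishes.
\item[(ii)] When $R_0>1$, there is a number $l^*\in(0,\infty)$, independent of $(u_0,v_0,h_0)$ and $\mu$, with the following properties. If $h_0\ge l^*$, the solution spreads. If $h_0<l^*$, there is $\mu^*\in(0,\infty)$, depending on the initial data, such that the solution vanishes for $0<\mu\le\mu^*$ and spreads for $\mu>\mu^*$.
\end{itemize}
\end{theorem}

The proof in \cite{WD} follows the scheme of \cite{CDLL}. It constructs the principal eigenvalue of the linearised system on $[-l,l]$ by resolvent estimates and the Krein--Rutman theorem, and shows that this eigenvalue is continuous and strictly monotone in $l$. It then determines the steady states and the dynamics on $[-l,l]$, and lets $l\to\infty$. Well-posedness comes from two nested fixed point arguments, with two steps referred to \cite{DWZ}. For a variant of \eqref{P}, Li, Li and Wang \cite{LLW} later constructed the eigenvalue without the Krein--Rutman theorem, but kept the eigenvalue, steady state and fixed boundary problems. The recent papers of Chen, Du, Li and Wang \cite{CDLW} and of Wang and Zhang \cite{WZ} also obtain the critical lengths of related models from spectral theory.

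Here all three auxiliary problems are dispensed with, by means of the following observations.
\begin{itemize}
\item[(a)] The whole of \eqref{P}, boundaries included, is an order-preserving Lipschitz differential equation in $L^1(\R)^2\times\R^2$. One contraction gives existence, uniqueness, comparison and continuity in $\mu$.
\item[(b)] If $h_\infty<\infty$, an exponentially weighted mass of $u$ is at most $C\mu^{-1}(h_\infty-h(t))$. This one inequality gives decay on a bounded range, excludes spreading in only one direction, and forces spreading for large $\mu$.
\item[(c)] We define $2l^*$ as the supremum of the final lengths of all vanishing solutions. The case $h_0\ge l^*$ is then immediate. For $h_0<l^*$ and small $\mu$, a large multiple of a suitable vanishing solution is an upper solution.
\end{itemize}

We are not aware of an earlier use of (b) or (c) for such problems, although (b) is in the spirit of Kaplan's test function method \cite{Ka}. The other ingredients have precedents. A joint fixed point argument for the density in $L^1$ and the boundary appears in \cite{CQW} for a scalar equation with no reaction term. Adding a multiple of the identity to obtain a monotone iteration is classical \cite{Am}. The tail function form of the boundary conditions is used in \cite{CDLW}. Lemma \ref{mass} adapts the mass computation of \cite[Lemma 4.2]{WD}. Lemma \ref{grow} uses a truncated cosine, a device from the theory of spreading speeds \cite{Di,We}. The final passage from small and large $\mu$ to a sharp $\mu^*$ is the usual one \cite{CDLL,WD}. No result of these papers is assumed below.

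The paper is arranged as follows. Section 2 contains the reformulation (a) and the comparison principle. In Section 3 we prove three estimates, from which Theorems \ref{T2} and \ref{T3} are deduced in Section 4. The proof of Theorem \ref{T1}, which depends only on Lemmas \ref{field} and \ref{comp}, is given in Section 5.

\section{Some basic results}

We first fix the notation. Let $\|\cdot\|_p$ be the norm of $L^p(\R)$, and put
\[
b_i:=d_i+a_{ii},\qquad W_i(z):=\int_z^\infty J_i(y)\,dy\quad(z\in\R,\ i=1,2).
\]
By (G1) and (G2),
\begin{equation}\label{sub}
G(z)\le G'(0)z\quad\text{and}\quad G(Az)\le AG(z)\qquad\text{for }z\ge0,\ A\ge1.
\end{equation}
We order the elements $Z=(u,v,g,h)$ of the Banach space $X:=L^1(\R)^2\times\R^2$ by
\[
Z\preceq\bar Z\quad\Longleftrightarrow\quad u\le\bar u\ \text{ and }\ v\le\bar v\ \text{ a.e.},\quad g\ge\bar g,\quad h\le\bar h.
\]
This order is preserved by limits and by integration. By a \emph{box} we mean a set
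\[
\cC=\{Z\in X:\ 0\le u\le M_1,\ 0\le v\le M_2\},\quad\text{where }\ a_{12}M_2=a_{11}M_1>0,\quad G(M_1)\le a_{22}M_2.
\]
Boxes are closed, convex and nested, and by (G2) every large $M_1$ gives one. For $Z$ in a box, let $\chi$ be the indicator function of $\{x:g<x<h\}$, and define
\begin{gather*}
f_1:=d_1J_1*u+a_{12}K*v,\qquad f_2:=d_2J_2*v+G(u),\\
Q_-:=\int_\R\big[W_1(x-g)u+\rho W_2(x-g)v\big]dx,\qquad
Q_+:=\int_\R\big[W_1(h-x)u+\rho W_2(h-x)v\big]dx,\\
\cF(Z):=\big(\chi f_1-b_1u,\ \chi f_2-b_2v,\ -\mu Q_-,\ \mu Q_+\big).
\end{gather*}
We shall see in Section 5 that the solution of \eqref{P} is the solution of
\begin{equation}\label{Z}
Z'=\cF(Z),\qquad Z(0)=Z_0,
\end{equation}
with $Z_0=(u_0,v_0,-h_0,h_0)$. The equation $Z'=\cF(Z)$ is invariant under translations in $x$ and $t$ and under reflection in $x$.

\begin{lemma}\label{field}
Let $\cC$ be a box and let $k\ge\max\{b_1,b_2,\mu(M_1+\rho M_2)\}$. Then $\cN(Z):=Z+k^{-1}\cF(Z)$ maps $\cC$ into $\cC$, is Lipschitz continuous, and preserves the order.
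\end{lemma}

\begin{proof}
On $\cC$ we have $0\le f_i\le b_iM_i$, and $f_i$ is nondecreasing in $(u,v)$ and Lipschitz from $L^1\times L^1$ to $L^1$. The function $\chi$ is nondecreasing in $Z$, and $\|\chi-\bar\chi\|_1\le|g-\bar g|+|h-\bar h|$. Hence the first two components of $\cN$,
\[
(1-b_1/k)u+\chi f_1/k\quad\text{and}\quad(1-b_2/k)v+\chi f_2/k,
\]
are Lipschitz and nondecreasing in $Z$, with values in $[0,M_1]$ and $[0,M_2]$ respectively.

Next, $0\le W_i\le1$ and $\int_\R|W_i(z+a)-W_i(z)|\,dz=|a|$. So $Q_\pm$ are Lipschitz and nondecreasing in $(u,v)$, and they are Lipschitz in $g$ and $h$ with constant $M_1+\rho M_2\le k/\mu$. Therefore $h+\mu Q_+/k$ and $-g+\mu Q_-/k$ are Lipschitz and nondecreasing in $Z$.
\end{proof}

We call $Y\in C^1([0,T];X)$ a \emph{lower solution} of \eqref{Z} if its values lie in some box, $Y'\preceq\cF(Y)$ and $Y(0)\preceq Z_0$. For an \emph{upper solution}, both inequalities are reversed.

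\begin{lemma}\label{comp}
If $Z_0$ lies in a box, then \eqref{Z} has a solution $Z\in C^1([0,\infty);X)$ that stays in this box, and $Z(t)$ is continuous in $\mu$ for each $t$. On $[0,T]$, every lower solution satisfies $Y\preceq Z$ and every upper solution satisfies $Z\preceq Y$. In particular, $Z$ is the only solution on $[0,T]$ with values in a box.
\end{lemma}

\begin{proof}
Fix $T>0$ and a box $\cC\ni Z_0$. For $Y\in C([0,T];\cC)$ set
\[
(\Gamma Y)(t):=e^{-kt}Z_0+\int_0^tke^{-k(t-s)}\cN(Y(s))\,ds.
\]
The right side is an average of elements of $\cC$, so $\Gamma$ maps $C([0,T];\cC)$ into itself. It preserves the order, and its fixed points are the solutions of \eqref{Z} in $\cC$. If $\Lambda>0$ is a Lipschitz constant of $k\cN$, then $\Gamma$ contracts the norm $\max_te^{-2\Lambda t}\|Y(t)\|_X$ by the factor $1/2$. Thus it has a unique fixed point $Z$. By uniqueness, $Z$ is unchanged when $\cC$ or $T$ is enlarged. For $\mu$ in a bounded interval we may keep $k$ and $\Lambda$ fixed. Since $\Gamma Y$ is continuous in $\mu$, so is the fixed point.

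Let $Y$ be a lower solution, and enlarge $\cC$ to contain its values. Integration of $(e^{kt}Y)'\preceq ke^{kt}\cN(Y)$ gives $Y\preceq\Gamma Y$. Hence $Y\preceq\Gamma^nY\to Z$. Upper solutions are treated in the same way.
\end{proof}

For later use, we note that variation of constants in \eqref{Z} gives
\begin{equation}\label{duh}
\begin{aligned}
u(x,t)&=e^{-b_1t}u_0(x)+\int_0^te^{-b_1(t-s)}\chi(x,s)f_1(x,s)\,ds,\\
v(x,t)&=e^{-b_2t}v_0(x)+\int_0^te^{-b_2(t-s)}\chi(x,s)f_2(x,s)\,ds.
\end{aligned}
\end{equation}

\section{Three estimates}

In Sections 3 and 4, $(u,v,g,h)$ is the solution of \eqref{P}. As it solves \eqref{Z}, we have $u,v\in C^1([0,\infty);L^1)$, so integrals of $u$ and $v$ against bounded weights may be differentiated in $t$.

\subsection{The total mass}

\begin{lemma}\label{mass}
Let $m(t):=G'(0)\|u(\cdot,t)\|_1+a_{11}\|v(\cdot,t)\|_1$, and fix $\gamma>0$ with $\gamma\le d_1G'(0)$ and $\gamma\rho\le d_2a_{11}$. If $R_0\min\{1,\|K\|_\infty|I(T)|\}\le1$, then
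\begin{equation}\label{len}
|I(T)|\le2h_0+\mu\,m(0)/\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
P_1:=\int_I\big[W_1(h-x)+W_1(x-g)\big]u\,dx,\qquad P_2:=\int_I\big[W_2(h-x)+W_2(x-g)\big]v\,dx.
\]
Then $|I|'=\mu(P_1+\rho P_2)$, $\int_IJ_1*u=\|u\|_1-P_1$ and $\int_IJ_2*v=\|v\|_1-P_2$. Integrating the equations in $x$ and using \eqref{sub}, we find, for every solution and all $t$,
\begin{align}
\frac{d}{dt}\|u\|_1&=-d_1P_1-a_{11}\|u\|_1+a_{12}\int_IK*v,\notag\\
\frac{d}{dt}\|v\|_1&\le-d_2P_2-a_{22}\|v\|_1+G'(0)\|u\|_1.\label{v1}
\end{align}
For $t\le T$, the hypothesis gives $\int_IK*v\le\min\{1,\|K\|_\infty|I(T)|\}\|v\|_1\le\|v\|_1/R_0$. Hence
\[
m'\le-d_1G'(0)P_1-d_2a_{11}P_2\le-\gamma|I|'/\mu,
\]
and \eqref{len} follows by integration over $[0,T]$.
\end{proof}

\subsection{The weighted mass behind a bounded front}

Since $J_1$ is positive near $0$, we can fix $\lambda>0$ so large that
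\begin{equation}\label{lam}
d_1\int_0^1J_1(z)e^{\lambda z}\,dz\ge b_1+1.
\end{equation}
This number is independent of $\mu$ and of the initial data.

\begin{lemma}\label{front}
If $h_\infty<\infty$, then for all $t\ge0$,
\[
E(t):=\int_{I(t)}e^{\lambda(x-h_\infty)}u(x,t)\,dx\le\frac{d_1e^\lambda}{\mu}\big(h_\infty-h(t)\big).
\]
\end{lemma}

\begin{proof}
Write $\omega(x):=e^{\lambda(x-h_\infty)}$ and $C:=d_1e^\lambda/\mu$. For $y\in I(t)$ we have $\omega(y)\le1$, so by \eqref{lam},
\begin{align*}
d_1\int_IJ_1(x-y)\omega(x)\,dx&\ge d_1\omega(y)\int_0^{h-y}J_1(z)e^{\lambda z}\,dz\\
&\ge d_1\omega(y)\Big[\int_0^1J_1(z)e^{\lambda z}\,dz-e^\lambda W_1(h-y)\Big]\\
&\ge(b_1+1)\omega(y)-d_1e^\lambda W_1(h-y).
\end{align*}
Multiply this by $u(y,t)$ and integrate in $y$. As $\mu\int_IW_1(h-y)u\,dy\le h'$, we obtain
\[
E'\ge d_1\int_I\omega\,(J_1*u)\,dx-b_1E\ge E-Ch'.
\]
Thus $D:=E-C(h_\infty-h)$ satisfies $D'\ge E\ge D$. If $D$ were positive at some time, it would tend to infinity. But $D\le E\le\lambda^{-1}\sup u<\infty$. Hence $D\le0$.
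\end{proof}

\subsection{Growth on a long interval}

\begin{lemma}\label{grow}
Let $R_0>1$ and $0<\theta<1$. There is $L_\theta>0$, independent of $\mu$ and of the initial data, with the following property. If $L\ge L_\theta$ and $[x_0-L,x_0+L]\subset(g_\infty,h_\infty)$, then, componentwise,
\[
\liminf_{t\to\infty}\big(u(x,t),v(x,t)\big)\ge\theta\cos\frac{\pi(x-x_0)}{2L}\,(u^*,v^*)\quad\text{uniformly for }|x-x_0|\le L.
\]
\end{lemma}

\begin{proof}
Put $c:=\theta u^*$. By (G2), $G(c)/c>a_{11}a_{22}/a_{12}$. So we can choose $q$ with $a_{11}/a_{12}<q<G(c)/(a_{22}c)$, and then $\epsilon\in(0,1)$ with
\begin{equation}\label{eps}
a_{12}q(1-\epsilon)\ge a_{11}+(d_1+1)\epsilon,\qquad\frac{G(c)}{cq}\ge a_{22}+(d_2+1)\epsilon.
\end{equation}
By dominated convergence, there is $L_\theta$ such that
\[
\int_{-2L}^{2L}J(y)\cos\frac{\pi y}{2L}\,dy\ge1-\epsilon\qquad\text{for }L\ge L_\theta,\ J=J_1,J_2,K.
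\]
After a translation we may take $x_0=0$. Let $\phi(x):=\cos\frac{\pi x}{2L}$ for $|x|\le L$, and $\phi(x):=0$ otherwise. Then $\phi(x)\ge\cos\frac{\pi x}{2L}$ for $|x|\le3L$. Since $J$ is even, it follows that for $|x|\le L$,
\[
(J*\phi)(x)\ge\int_{-2L}^{2L}J(y)\cos\frac{\pi(x-y)}{2L}\,dy=\phi(x)\int_{-2L}^{2L}J(y)\cos\frac{\pi y}{2L}\,dy\ge(1-\epsilon)\phi(x).
\]

Choose $T$ with $[-L,L]\subset I(T)$, and define
\[
\underline u:=c\,\eta(t)\phi(x),\qquad\underline v:=q\underline u,\qquad Y(t):=(\underline u,\underline v,-L,L),
\]
where $\eta'=\epsilon\eta(1-\eta)$ and $0<\eta(0)<1$. Since $u(\cdot,T)$ and $v(\cdot,T)$ are continuous and positive on $[-L,L]$, we can take $\eta(0)$ so small that $Y(0)\preceq Z(T)$. As $0\le\underline u\le c$, (G2) gives $G(\underline u)\ge\underline u\,G(c)/c$. Together with \eqref{eps}, this shows that the first two components of $\cF(Y)$ are at least $\epsilon\underline u\ge\underline u_t$ and $\epsilon\underline v\ge\underline v_t$. The inequalities for the last two components hold because $Q_\pm\ge0$. So $Y'\preceq\cF(Y)$, and Lemma \ref{comp} gives $Y(t)\preceq Z(T+t)$ for all $t\ge0$. The conclusion follows, since $\eta(t)\to1$ and $cq>\theta v^*$.
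\end{proof}

\section{Spreading-vanishing dichotomy and criteria}

Let $\alpha:=\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty$ and $\beta:=\limsup_{t\to\infty}\|v(\cdot,t)\|_\infty$, both of which are finite. From \eqref{duh} we read off
\begin{equation}\label{ab}
b_1\alpha\le\limsup_{t\to\infty}\|f_1(\cdot,t)\|_\infty\le d_1\alpha+a_{12}\beta,\qquad b_2\beta\le d_2\beta+G(\alpha).
\end{equation}

\begin{lemma}\label{van}
If $h_\infty-g_\infty<\infty$, the solution vanishes.
\end{lemma}

\begin{proof}
By Lemma \ref{front}, $\|u\|_1\le e^{\lambda(h_\infty-g_\infty)}E(t)\to0$. Then \eqref{v1} gives $\|v\|_1\to0$. The kernels are bounded, so $\|f_1\|_\infty\to0$. Now \eqref{ab} yields first $\alpha=0$ and then $\beta=0$.
\end{proof}

\begin{lemma}\label{spr}
If $R_0>1$ and $h_\infty-g_\infty>2L_{1/2}$, the solution spreads.
\end{lemma}

\begin{proof}
By Lemma \ref{grow} with $\theta=1/2$, the integral of $u(\cdot,t)$ over some fixed bounded interval stays away from zero as $t\to\infty$. If $h_\infty$ were finite, this integral would tend to zero by Lemma \ref{front}. So $h_\infty=\infty$, and by reflection $g_\infty=-\infty$.

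We may now apply Lemma \ref{grow} with $x_0=0$, with $\theta$ arbitrarily close to $1$, and with $L$ arbitrarily large. This gives $\liminf_{t\to\infty}(u,v)\ge(u^*,v^*)$ locally uniformly in $x$. On the other hand, \eqref{ab} says that $a_{11}\alpha\le a_{12}\beta$ and $a_{22}\beta\le G(\alpha)$. Hence $G(\alpha)\ge a_{11}a_{22}\alpha/a_{12}$, so $\alpha\le u^*$ by (G2), and $\beta\le G(u^*)/a_{22}=v^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T2} and \ref{T3}(i)]
If $R_0\le1$, then \eqref{len} holds for every $T$, and the solution vanishes by Lemma \ref{van}. If $R_0>1$, at least one of Lemmas \ref{van} and \ref{spr} applies.
\end{proof}

For the rest of this section, let $R_0>1$. We keep $d_i,a_{ij},\rho,G$ and the kernels fixed, let $\mu$ and $(u_0,v_0,h_0)$ take all admissible values, and define
\begin{equation}\label{lstar}
l^*:=\tfrac12\sup\big\{h_\infty-g_\infty:\ (u,v,g,h)\text{ is a vanishing solution of \eqref{P}}\big\}.
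\end{equation}

\begin{lemma}\label{finite}
Vanishing solutions exist, and $(2R_0\|K\|_\infty)^{-1}\le l^*\le L_{1/2}$.
\end{lemma}

\begin{proof}
Let $\ell:=(R_0\|K\|_\infty)^{-1}$ and take any initial data with $2h_0<\ell$. For small $\mu$, the right side of \eqref{len} is less than $\ell$. Lemma \ref{mass} then shows that $|I(T)|=\ell$ cannot occur. So the solution vanishes, by Lemma \ref{van}, and $l^*>h_0$. Letting $2h_0\uparrow\ell$ gives the lower bound. The upper bound follows from Lemma \ref{spr}.
\end{proof}

\begin{lemma}\label{small}
If $h_0<l^*$, the solution vanishes for all small $\mu>0$.
\end{lemma}

\begin{proof}
By \eqref{lstar}, there is a vanishing solution $(\tilde u,\tilde v,\tilde g,\tilde h)$, with its own initial data and its own coefficient $\tilde\mu$, such that $\tilde h(T)-\tilde g(T)>2h_0$ for some $T$. Translate it in $x$ so that $[-h_0,h_0]\subset(\tilde g(T),\tilde h(T))$. By positivity and continuity, there is $A\ge1$ with $u_0\le A\tilde u(\cdot,T)$ and $v_0\le A\tilde v(\cdot,T)$. Set
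\[
Y(t):=\big(A\tilde u(\cdot,T+t),\ A\tilde v(\cdot,T+t),\ \tilde g(T+t),\ \tilde h(T+t)\big).
\]
The first component of $Y$ satisfies its equation, which is linear in the densities. The second satisfies the inequality required of an upper solution, because $AG(\tilde u)\ge G(A\tilde u)$ by \eqref{sub}. The last two have derivatives $-(\tilde\mu/A)Q_-(Y)$ and $(\tilde\mu/A)Q_+(Y)$. Thus $Y$ is an upper solution of \eqref{Z} whenever $\mu\le\tilde\mu/A$. For such $\mu$, Lemma \ref{comp} gives $I(t)\subset(\tilde g_\infty,\tilde h_\infty)$ for all $t$, and Lemma \ref{van} applies.
\end{proof}

\begin{lemma}\label{large}
The solution spreads if $\mu\|u_0\|_1>2d_1l^*e^{\lambda(1+2l^*)}$.
\end{lemma}

\begin{proof}
If it does not spread, it vanishes, and so $h_\infty-g_\infty\le2l^*$. Lemma \ref{front} at $t=0$ then gives
\[
e^{-2\lambda l^*}\|u_0\|_1\le E(0)\le\frac{d_1e^\lambda}{\mu}\,2l^*,
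\]
contrary to the assumption.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(ii)]
By Lemma \ref{finite}, $0<l^*<\infty$. By \eqref{lstar} and Theorem \ref{T2},
\begin{equation}\label{iff}
\text{the solution vanishes if and only if }\ h(t)-g(t)\le2l^*\ \text{ for all }t\ge0.
\end{equation}
If $h_0\ge l^*$, this condition fails because $h-g$ is strictly increasing, so the solution spreads.

Now fix initial data with $h_0<l^*$, and let $V$ be the set of $\mu>0$ for which the solution vanishes. It is nonempty by Lemma \ref{small} and bounded by Lemma \ref{large}. Since $Q_\pm\ge0$, the solution for a given $\mu$ is an upper solution for every smaller $\mu$. So by Lemma \ref{comp}, $h(t)-g(t)$ is nondecreasing and continuous in $\mu$ for each $t$. In view of \eqref{iff}, $V$ is closed in $(0,\infty)$ and contains $(0,\mu]$ whenever it contains $\mu$. Therefore $V=(0,\mu^*]$ with $0<\mu^*<\infty$. For $\mu>\mu^*$ the solution spreads, by Theorem \ref{T2}.
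\end{proof}

\begin{remark}\rm
At most one number $l^*$ can have the properties in Theorem \ref{T3}(ii). Hence \eqref{lstar} is the same number as the one defined in \cite{WD} through the principal eigenvalue, although we have not used this fact. Also, $d_2>0$ was needed only to choose $\gamma$ in Lemma \ref{mass}, so the proofs cover the case $d_2=\rho=0$ as well.
\end{remark}

\section{Proof of Theorem \ref{T1}}

Let $Z_0=(u_0,v_0,-h_0,h_0)$. By Lemma \ref{comp}, it suffices to show that every solution of \eqref{P} solves \eqref{Z}, and that the solution of \eqref{Z} is a solution of \eqref{P} with the stated properties. Since $J_i$ is even,
\[
\int_h^\infty J_i(x-y)\,dy=W_i(h-x),\qquad\int_{-\infty}^gJ_i(x-y)\,dy=W_i(x-g).
\]
So the equations for $g$ and $h$ in the two problems agree whenever $u$ and $v$ vanish outside $I(t)$.

\medskip
{\bf Step 1}: Uniqueness.

Let $Z=(u,v,g,h)$ solve \eqref{P} on $[0,T]$. Since $u,v\ge0$, the interval $I(t)$ is nondecreasing. For fixed $x$, the functions $u(x,\cdot)$ and $v(x,\cdot)$ are continuous, are zero until $x$ enters $I(t)$, and satisfy their differential equations afterwards. Hence
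\[
u(x,t)=u_0(x)+\int_0^t(\chi f_1-b_1u)(x,s)\,ds,\qquad v(x,t)=v_0(x)+\int_0^t(\chi f_2-b_2v)(x,s)\,ds.
\]
As $u$ and $v$ are continuous with compact support in $\R\times[0,T]$, we have $Z\in C([0,T];\cC)$ for some box $\cC$. Thus $Z(t)=Z_0+\int_0^t\cF(Z(s))\,ds$, and $Z$ is the solution given by Lemma \ref{comp}.

\medskip
{\bf Step 2}: Positivity of the solution of \eqref{Z}.

Now let $Z$ be the solution of \eqref{Z}. It stays in a box, $g$ and $h$ are $C^1$, and $g'\le0\le h'$. The kernels are bounded and continuous, and $u,v\in C([0,\infty);L^1)$. Therefore $J_1*u$, $K*v$ and $J_2*v$, and in particular $f_1$, are continuous in $(x,t)$. For each $t$, \eqref{duh} holds for almost every $x$. We use its right sides to define first $u$, and then $v$, at every point. These representatives are nonnegative and vanish for $x\notin I(t)$.

Fix $t>0$, and choose $\delta>0$ with $J_1>0$ on $(-\delta,\delta)$. By \eqref{duh}, $u(\cdot,t)>0$ on $(-h_0,h_0)$. Suppose that $u(\cdot,t)>0$ on an interval $(a,b)$, and let $x\in I(t)\cap(a-\delta,b+\delta)$. Then $f_1(x,t)>0$, so $\chi(x,s)f_1(x,s)>0$ for $s$ close to $t$, and \eqref{duh} gives $u(x,t)>0$. After finitely many repetitions we obtain $u(\cdot,t)>0$ on all of $I(t)$. Since $f_2\ge G(u)$, \eqref{duh} now gives $v(\cdot,t)>0$ on $I(t)$. Finally, $W_1>0$ near $0$, so $Q_\pm>0$ and $g'<0<h'$.

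\medskip
{\bf Step 3}: Regularity.

By Step 2, for each $x$ there is at most one time $s$ with $x\in\partial I(s)$. For all other $s$, the function $\chi(\cdot,s)$ is continuous at $x$. Dominated convergence in \eqref{duh} therefore shows that $u$ is continuous on $\R\times[0,\infty)$. Then $f_2$ is continuous, and the same argument applies to $v$. Where $t>0$ and $x\in I(t)$, the integrands in \eqref{duh} are continuous at $s=t$, and differentiation gives
\[
u_t=f_1-b_1u,\qquad v_t=f_2-b_2v.
\]
These are the first two equations of \eqref{P}. The boundary conditions hold because $u$ and $v$ vanish outside $I(t)$, and $u,v$ are bounded because $Z$ stays in a box. This completes the proof. \qed

\end{document}
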